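\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\PT}{\mathit{PT}}
\newcommand{\UL}{\mathit{UL}}
\newcommand{\alp}{\mathsf{alph}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{Short proofs for separation by piecewise testable and unambiguous languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Place, van Rooijen and Zeitoun showed that two regular languages have a piecewise testable separator exactly when their automata have no common pattern of a certain kind, and they bounded the index of such a separator. We prove their theorem by one extremal choice: among the products of languages $B^*$ and $\{a,\eps\}$ that meet a class of Simon's congruence, we take one of least weight. The proof needs no Ramsey theorem, factorization forest, well quasi-order or normal form. It also lowers the bound on the index from doubly exponential to $(n+1)^{|A|}$, for $n$-state automata over $A$. We add a shortened proof of their companion theorem on unambiguous languages, with a bound that is polynomial in the size of the automata.
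\end{abstract}

\section{Introduction}

A language \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and is disjoint from $L_2$. Given a class of simple languages, one would like to decide whether two regular languages have a separator in the class, and to know how complicated that separator has to be.

\paragraph{\textbf{Separating regular languages.}}
A language is piecewise testable of index $k$ if membership in it is determined by the scattered subwords, or \emph{pieces}, of length at most $k$~\cite{Simon}. The main theorem of Place, van Rooijen and Zeitoun~\cite{PRZ} says two things about this class. First, the languages of two nondeterministic automata are separable if and only if the automata have no common pattern made of words and loops. This can be tested in polynomial time. Second, if the automata have at most $n$ states and $p=n+1$, then separable languages have a separator of index
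\begin{equation}\label{eq:old}
  p|A|\,2^{2^{|A|}|A|(p|A|+1)}.
\end{equation}

The difficulty is to show that two words with the same short pieces follow a \emph{common} pattern. In~\cite{PRZ}, Ramsey's theorem provides a bounded template for the first word, and this template is put into a normal form. A case analysis of the pieces that are incompatible with the normal form then shows that the second word follows the template too.

\paragraph{\textbf{Contributions.}}
We replace these three steps by a choice that treats both words alike. Give weight $1$ to each language $\{a,\eps\}$ and weight $p^{|B|}-1$ to each language $B^*$, and take a lightest product of such languages that contains one of the two words. It weighs no more than $A^*$, so it is short, and therefore it contains the other word as well. It is thus a lightest product for \emph{each} of them. Minimality now forces each word to use every letter $a$, and to run $n$ times through every alphabet $B$. This is the common pattern.

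This proves the whole theorem, and the bound~\eqref{eq:old} drops to $p^{|A|}$. The complete proof consists of Lemmas~\ref{lem:short} and~\ref{lem:key} and the two paragraphs that follow them. It uses no outside result.

We also reprove the second theorem of~\cite{PRZ}, on unambiguous separators. There we keep the original plan, an induction on the alphabet, and only shorten it. The shortened argument applies directly to automata, which avoids the exponential cost of passing to monoids.

\paragraph{\textbf{Related work.}}
Decidability of separation by piecewise testable languages goes back to the profinite approach of Almeida and Zeitoun~\cite{AZ}. The pattern criterion is proved in~\cite{RZ}, and for arbitrary languages in~\cite{CMRZZ}, by factorization forests followed by a comparison of normalized patterns. Czerwi\'nski, Martens and Masopust~\cite{CMM} independently obtained a polynomial time algorithm. They characterize inseparability by the existence of an infinite \emph{tower}, a sequence of words that alternates between the languages and in which each word is a piece of the next. Goubault-Larrecq and Schmitz~\cite{GS} give a criterion in terms of ideals that is valid in every well quasi-order. These arguments are qualitative and do not state a bound on the index. More general frameworks for separation are developed in~\cite{PZcover,PZgeneric}.

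The closest argument to ours is the bound on the height of finite towers by Holub, Jir\'askov\'a and Masopust~\cite{HJM}, in the form given by Holub, Masopust and Thomazo~\cite[Theorem~1]{HMT}. They refine factorizations along a tower and control the process by weights that are exponential in the size of the alphabet of a factor. We borrow this kind of weight from them. Two other ingredients are also known. Lemma~\ref{lem:short} belongs to the study of downward closures by Karandikar and Schnoebelen~\cite{KS}, and the greedy cutting of a word into factors of full alphabet is H\'ebrard's arch factorization~\cite{Hebrard}. Our contribution is to minimize the weight over all products that meet a congruence class. This removes the need for towers and for any comparison of factorizations, and it bounds the index at the same time. We are not aware of an earlier singly exponential bound on the index.

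\section{Preliminaries}

Throughout, $A$ is a nonempty finite alphabet, $\eps$ is the empty word, and the \emph{alphabet} $\alp(w)$ of a word $w$ is the set of its letters. For a nonempty $B\subseteq A$ and $n\ge1$, we let
\[
  B^{[n]}=\{y_1\cdots y_n \mid \alp(y_1)=\dots=\alp(y_n)=B\}.
\]

\paragraph{\textbf{Separability.}}
For a class $\mathcal{C}$ of languages, $L_1$ and $L_2$ are \emph{$\mathcal{C}$-separable} if some member of $\mathcal{C}$ separates $L_1$ from $L_2$.

\paragraph{\textbf{Piecewise Testable Languages.}}
A \emph{piece} of $w$ is a word obtained from $w$ by erasing letters. Simon's congruence $u\sim_k v$ holds if $u$ and $v$ have the same pieces of length at most $k$. It is a congruence because the pieces of $xy$ are the concatenations of a piece of $x$ and a piece of $y$. Let $\PT[k]$ consist of the unions of $\sim_k$-classes. The \emph{piecewise testable} languages are the members of $\PT=\bigcup_k\PT[k]$. We write $[L]_{\sim k}$ for the union of the $\sim_k$-classes that meet~$L$.

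\paragraph{\textbf{Unambiguous Languages.}}
Let $B_0,\dots,B_m\subseteq A$ and $a_1,\dots,a_m\in A$. The expression $B_0^*a_1B_1^*\cdots a_mB_m^*$ is an \emph{unambiguous product} of \emph{size} $m$ if no word has two factorizations $x_0a_1x_1\cdots a_mx_m$ with $x_i\in B_i^*$. In such a factorization we call the $x_i$ \emph{blocks} and the displayed letters \emph{markers}. We write $u\cong_k v$ if $u$ and $v$ lie in the same unambiguous products of size at most $k$. The products of size $0$ show that such words have the same alphabet. The notations $\UL[k]$, $\UL$ and $[L]_{\cong k}$ are defined as above, with $\cong_k$ in place of $\sim_k$. This is the definition of $\UL$ in~\cite{PRZ}. By a theorem of Sch\"utzenberger~\cite{Sch}, its members are the finite disjoint unions of unambiguous products, called \emph{unambiguous languages}.

\paragraph{\textbf{Automata and Monoids.}}
A nondeterministic finite automaton (NFA) $\Aut$ has a nonempty finite set of states, sets of initial and final states, and transitions labeled by letters. We write $s\xrightarrow{w}t$ for a path, possibly empty, with label $w$. A path is \emph{accepting} if it goes from an initial to a final state, and $L(\Aut)$ is the set of labels of accepting paths. A language recognized by a morphism $\alpha\colon A^*\to M$ into a finite monoid is accepted by an automaton with $|M|$ states, whose transitions are $s\xrightarrow{a}s\alpha(a)$.

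\section{Separation by piecewise testable languages}

We first recall the patterns of~\cite{PRZ}. For a nonempty $B\subseteq A$, call \emph{$B$-passage} a path
\[
  s\xrightarrow{x}q\xrightarrow{y}q\xrightarrow{z}t
  \qquad\text{with } x,z\in B^* \text{ and } \alp(y)=B.
\]
A \emph{factorization pair} $(\vec u,\vec B)$ consists of words $u_0,\dots,u_m$ and nonempty subsets $B_1,\dots,B_m$ of $A$, where $m\ge0$. A \emph{$(\vec u,\vec B)$-path} is an accepting path that reads $u_0$, follows a $B_1$-passage, reads $u_1$, and so on, ending with $u_m$. The pair is a \emph{witness of non $\PT$-separability}, or just a \emph{witness}, for two automata if each of them has a $(\vec u,\vec B)$-path. For example, $\vec u=(\eps,\eps)$ and $\vec B=(\{a,b\})$ form a witness for the minimal automata of $(ab)^+$ and $(ba)^+$.

\begin{theorem}\label{thm:pt}
Let $\Aut_1$ and $\Aut_2$ be NFAs over $A$ with at most $n$ states each, accepting $L_1$ and $L_2$. Let $p=n+1$. For every $\kappa\ge p^{|A|}$, the following are equivalent:
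\begin{enumerate}
\item $L_1$ and $L_2$ are $\PT$-separable.
\item $L_1$ and $L_2$ are $\PT[\kappa]$-separable.
\item $[L_1]_{\sim\kappa}$ separates $L_1$ from $L_2$.
\item $\Aut_1$ and $\Aut_2$ have no witness.
\end{enumerate}
\end{theorem}

The theorem of~\cite{PRZ} is the case where $\kappa$ is the number~\eqref{eq:old}, which is at least $2^{p|A|}\ge p^{|A|}$. Condition~(4) is the one that gives an efficient algorithm. We recall that algorithm from~\cite{PRZ} for completeness. It plays no part in the proof of Theorem~\ref{thm:pt}.

\begin{proposition}\label{prop:ptime}
The existence of a witness can be decided in time polynomial in $|A|$ and in the sizes of the two automata.
\end{proposition}

\begin{proof}
Fix a pair $q=(q_1,q_2)$ of states, one from each automaton. Call $B$ a \emph{loop alphabet} if both $q_1$ and $q_2$ carry a closed path whose label has alphabet $B$. Starting from $C=A$, repeatedly replace $C$ by the set of letters that occur, for both $i=1,2$, on some closed path at $q_i$ with label in $C^*$. Each round is a reachability computation. The set $C$ can only shrink, and it always contains every loop alphabet. Its final value $B_q$ is itself a loop alphabet, as one sees by concatenating closed paths, so it is the largest one.

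Now draw an edge from $(s_1,s_2)$ to $(t_1,t_2)$ in two cases: if one letter labels a transition from $s_i$ to $t_i$ for both $i$, or if, for some $q$ with $B_q\ne\emptyset$, there is a path from $s_i$ through $q_i$ to $t_i$ with label in $B_q^*$ for both $i$. By maximality of $B_q$, the second case holds exactly when there is a $B$ with $B$-passages from $s_i$ to $t_i$ for both $i$. So a witness exists if and only if this graph has a path from a pair of initial states to a pair of final states.\qed
\end{proof}

\begin{corollary}[\cite{CMM,PRZ}]
For languages given by NFAs, $\PT$-separability is decidable in polynomial time, the alphabet being part of the input.
\end{corollary}

We turn to the proof of Theorem~\ref{thm:pt}.

\paragraph{\textbf{Products of atoms.}}
An \emph{atom} is a language $\{a,\eps\}$ with $a\in A$, or a language $B^*$ with $\emptyset\ne B\subseteq A$. A \emph{product of atoms} is an expression $X_1\cdots X_\ell$ in which every $X_i$ is an atom. For $\ell=0$ it denotes $\{\eps\}$. A product of atoms contains all pieces of each of its words.

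\begin{lemma}\label{lem:short}
Let $P=X_1\cdots X_\ell$ be a product of atoms. If $u\in P$ and $u\sim_{\ell+1}v$, then $v\in P$.
\end{lemma}

\begin{proof}
For a word $x$, let $f(x)$ be the least $j\ge0$ such that $x\in X_1\cdots X_j$, or $\ell+1$ if $x\notin P$. For a letter $a$, consider which atom receives the last letter of $xa$. Since all atoms contain $\eps$, we find that $f(xa)$ is the least $j$ such that
\[
  \bigl(j>f(x)\text{ and }X_j=\{a,\eps\}\bigr)
  \quad\text{or}\quad
  \bigl(j\ge f(x)\text{ and }X_j=B^*\text{ with }a\in B\bigr),
\]
or $\ell+1$ if there is none. Thus $f(xa)$ depends only on $f(x)$ and $a$, and $f(xa)\ge f(x)$.

Read $v$ from left to right and keep only the letters at which $f$ increases. This gives a piece $v'$ of $v$ with $|v'|\le\ell+1$ and $f(v')=f(v)$. Then $v'$ is also a piece of $u$, so $v'\in P$, and hence $v\in P$.\qed
\end{proof}

\paragraph{\textbf{A lightest product.}}
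The next lemma finds one pattern for a whole congruence class.

\begin{lemma}\label{lem:key}
Let $n\ge1$, $p=n+1$ and $\kappa\ge p^{|A|}$. For every $\sim_\kappa$-class $K$, there is a factorization pair $(\vec u,\vec B)$ such that
\[
  K\subseteq u_0\,B_1^{[n]}\,u_1\cdots B_m^{[n]}\,u_m .
\]
\end{lemma}

\begin{proof}
Give weight $1$ to the atom $\{a,\eps\}$ and weight $p^{|B|}-1$ to the atom $B^*$. The weight of a product is the sum of the weights of its atoms. Among the products of atoms that meet $K$, choose $P=X_1\cdots X_\ell$ of least weight. Since $A^*$ meets $K$ and every atom weighs at least $1$, we have $\ell\le p^{|A|}-1<\kappa$. By Lemma~\ref{lem:short}, $K\subseteq P$.

Take any $w\in K$ and write $w=w_1\cdots w_\ell$ with $w_i\in X_i$. No product lighter than $P$ contains $w$. This has two consequences.

\smallskip
\emph{If $X_i=\{a,\eps\}$, then $w_i=a$.} Otherwise we could delete $X_i$ from $P$.

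\smallskip
\emph{If $X_i=B^*$, then $w_i\in B^{[n]}$.} To see this, cut off from $w_i$ its shortest prefix with alphabet $B$, and repeat as long as possible. This gives
\[
  w_i=x_1b_1\cdots x_rb_r\,x_{r+1}\qquad(r\ge0),
\]
where the $b_j$ are letters, $\alp(x_jb_j)=B$ for $j\le r$, and $C_j=\alp(x_j)$ is a proper subset of $B$ for $j\le r+1$. In $P$, replace $X_i$ by
\[
  C_1^*\,\{b_1,\eps\}\cdots C_r^*\,\{b_r,\eps\}\,C_{r+1}^*,
\]
leaving out the factors $C_j^*$ with $C_j=\emptyset$. The new product still contains $w$, so it is not lighter than $P$. Therefore
\[
  p^{|B|}-1\;\le\;(r+1)\bigl(p^{|B|-1}-1\bigr)+r\;=\;(r+1)\,p^{|B|-1}-1 .
\]
It follows that $r\ge p-1=n$, and so $w_i\in B^{[n]}B^*=B^{[n]}$.

\smallskip
Since $w\in K$ was arbitrary, $P$ still contains $K$ after each atom $\{a,\eps\}$ is replaced by $a$ and each atom $B^*$ by $B^{[n]}$. Grouping consecutive letters into possibly empty words $u_0,\dots,u_m$ gives the factorization pair.\qed
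\end{proof}

\paragraph{\textbf{Proof of Theorem~\ref{thm:pt}.}}
The definitions give $(3)\Rightarrow(2)\Rightarrow(1)$. We prove the two remaining implications by contraposition.

\smallskip
$(1)\Rightarrow(4)$. Let $(\vec u,\vec B)$ be a witness and let $k\in\mathbb{N}$. In both $(\vec u,\vec B)$-paths, traverse the loop of every passage $k$ times. In either automaton, the $j$-th passage then has a label $xy^kz$ with $x,z\in B_j^*$ and $\alp(y)=B_j$. The pieces of length at most $k$ of this label are exactly the words of length at most $k$ over $B_j$. Corresponding passages therefore have $\sim_k$-equivalent labels. As $\sim_k$ is a congruence, the two paths accept $\sim_k$-equivalent words, and no language of $\PT[k]$ is a separator. Since $k$ was arbitrary, (1) fails.

\smallskip
$(4)\Rightarrow(3)$. If (3) fails, some $\sim_\kappa$-class contains words $w_1\in L_1$ and $w_2\in L_2$. By Lemma~\ref{lem:key}, both lie in one language $u_0B_1^{[n]}u_1\cdots B_m^{[n]}u_m$. Consider a path of $\Aut_i$ with label $y_1\cdots y_n$, where every $y_j$ has alphabet $B$. Two of the $n+1$ states that delimit the $y_j$ coincide, so this path is a $B$-passage. Hence an accepting path for $w_i$ in $\Aut_i$ is a $(\vec u,\vec B)$-path, for $i=1,2$, and (4) fails.\qed

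\section{Separation by unambiguous languages}\label{sec:ul}

For unambiguous languages, the result is a bound on the size of the products that a separator needs.

\begin{theorem}\label{thm:ul}
Let $\Aut_1$ and $\Aut_2$ be NFAs over $A$ with $n_1$ and $n_2$ states, accepting $L_1$ and $L_2$. For every $\kappa\ge 2n_1n_2|A|$, the following are equivalent:
\begin{enumerate}
\item $L_1$ and $L_2$ are $\UL$-separable.
\item $L_1$ and $L_2$ are $\UL[\kappa]$-separable.
\item $[L_1]_{\cong\kappa}$ separates $L_1$ from $L_2$.
\end{enumerate}
\end{theorem}

In~\cite{PRZ}, the languages are recognized by monoids $M_1$ and $M_2$, and the bound is $\kappa=(2|M_1||M_2|+1)(|A|+1)^2$. That statement follows by taking automata with $n_i=|M_i|$ states. Since $\UL[\kappa]$ is finite and can be listed, Condition~(2) is decidable.

\begin{corollary}[\cite{PRZ}]
$\UL$-separability of regular languages is decidable.
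\end{corollary}

We derive Theorem~\ref{thm:ul} from a pumping property. A \emph{node} is a pair $s=(s_1,s_2)$ in which $s_i$ is a state of $\Aut_i$. There are $N=n_1n_2$ nodes. Write $s\xrightarrow{u,v}t$ if $s_1\xrightarrow{u}t_1$ in $\Aut_1$ and $s_2\xrightarrow{v}t_2$ in $\Aut_2$. Fix an arbitrary $k\in\mathbb{N}$, and write $s\leadsto_B t$ if $s\xrightarrow{u,v}t$ for some words $u\cong_k v$ with alphabet $B$.

\begin{proposition}\label{prop:ul}
If $s\xrightarrow{u,v}t$, where $\alp(u)=B$ and $u\cong_{2N|B|}v$, then $s\leadsto_B t$.
\end{proposition}

The proof is in the Appendix. To deduce the theorem, note again that $(3)\Rightarrow(2)\Rightarrow(1)$ by definition. If (3) fails, there are $u\in L_1$ and $v\in L_2$ with $u\cong_\kappa v$. Applied to their accepting paths, Proposition~\ref{prop:ul} gives $u'\in L_1$ and $v'\in L_2$ with $u'\cong_k v'$. Since $k$ was arbitrary, (1) fails.

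\section{Conclusion}

A lightest product of atoms yields both the pattern criterion for piecewise testable separation and a bound on the index of a separator. The bound is polynomial in the number of states when the alphabet is fixed. We do not claim that it is optimal, nor that the bound of Theorem~\ref{thm:ul} is.

Lemma~\ref{lem:key} concerns a whole congruence class, so the proof does not depend on there being two automata. For any family of NFAs with at most $n$ states each, it shows that if one $\sim_\kappa$-class with $\kappa=(n+1)^{|A|}$ meets all their languages, then for every $k$ some $\sim_k$-class does.

\section*{Appendix: Proofs of Section~\ref{sec:ul}}

We need three standard properties of $\cong_k$, versions of which are also used in~\cite{PRZ}.

\begin{lemma}\label{lem:ul}
The following hold for every $k\in\mathbb{N}$.
\begin{enumerate}
\item[(a)] The relation $\cong_k$ is a congruence.
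\item[(b)] Suppose that $xay\cong_{k+1}x'ay'$, where the letter $a$ is absent from $xx'$ or absent from $yy'$. Then $x\cong_k x'$ and $y\cong_k y'$.
\item[(c)] If $\alp(e)=\alp(f)=B\ne\emptyset$ and $x,y\in B^*$, then
$e^{k+1}xf^{k+1}\cong_k e^{k+1}yf^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=B_0^*a_1B_1^*\cdots a_mB_m^*$ be unambiguous, with $m\le k$. By symmetry, it is enough in each case to transfer membership in $U$ in one direction.

(a) Let $u\cong_k v$ and $xuy\in U$. The factorization of $xuy$ places $u$ in a subproduct $V=B_i^*a_{i+1}\cdots a_jB_j^*$ with $xVy\subseteq U$. This subproduct is unambiguous, since two factorizations of a word $w$ in $V$ would give two of $a_1\cdots a_i\,w\,a_{j+1}\cdots a_m$ in $U$. Hence $v\in V$ and $xvy\in U$.

(b) By left-right symmetry, assume that $a$ is absent from $xx'$. If $y\in U$, then the unambiguous product $(A\setminus\{a\})^*aU$ contains $xay$. It therefore contains $x'ay'$, so $y'\in U$. If $x\in U$, then no $a_i$ equals $a$. Let $V$ be obtained from $U$ by removing $a$ from every $B_i$. The unambiguous product $VaA^*$ contains $xay$. It therefore contains $x'ay'$, so $x'\in V\subseteq U$.

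(c) Let $e^{k+1}xf^{k+1}\in U$. There are at most $k$ markers, and they all belong to $B$. So some copy of $e$ lies within a block, say block $i$, and some copy of $f$ lies within a block $j\ge i$. Thus $B\subseteq B_i\cap B_j$. If $i<j$, put $z=a_{i+1}\cdots a_j$. Then $a_1\cdots a_i\,zz\,a_{j+1}\cdots a_m$ has two factorizations, one with the first $z$ as block $i$ and one with the second $z$ as block $j$. This is impossible, so $i=j$. The factor $x$ thus lies within block $i$, where it can be replaced by $y$.\qed
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:ul}}

By Lemma~\ref{lem:ul}(a), $s\leadsto_B r\leadsto_C t$ implies $s\leadsto_{B\cup C}t$. We argue by induction on $|B|$. If $B=\emptyset$, then $u=v=\eps$ and the claim holds. Otherwise, let $h=2N(|B|-1)$.

Suppose that $q\xrightarrow{w,w'}r$, where $\alp(w)=B$ and $w\cong_{j+1}w'$ for some $j\ge h$. Write $w=xay$, where $xa$ is the shortest prefix with alphabet $B$, and write $w'=x'ay'$ with $a$ absent from $x'$. Lemma~\ref{lem:ul}(b) gives $x\cong_jx'$ and $y\cong_jy'$. Since $\alp(x)=B\setminus\{a\}$, the induction hypothesis applies to the paths that read $x$ and $x'$. Appending the two $a$-transitions, we reach a node $q'$ with
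\[
  q\leadsto_B q'\xrightarrow{y,y'}r\qquad\text{and}\qquad y\cong_j y'.
\]
Call this a \emph{left step}. A \emph{right step} is its mirror image.

Starting from $s\xrightarrow{u,v}t$, make $N$ left steps and then $N$ right steps, each on the pair of words left by the previous step. We start from $u\cong_{h+2N}v$ and each step lowers the subscript by one, so the remaining words are always $\cong_h$-equivalent. If after some step their common alphabet is smaller than $B$, we stop and apply the induction hypothesis to them. Composition then gives $s\leadsto_B t$.

Otherwise all $2N$ steps are made. The left steps visit $N+1$ nodes, so they visit some node $q$ twice. Likewise, the right steps visit some node $r$ twice. Therefore
\[
  s\leadsto_B q\leadsto_B q\xrightarrow{x,y}r\leadsto_B r\leadsto_B t
\]
for some $x,y\in B^*$. Choose words $e\cong_ke'$ and $f\cong_kf'$ with alphabet $B$ such that $q\xrightarrow{e,e'}q$ and $r\xrightarrow{f,f'}r$. By parts (c) and (a) of Lemma~\ref{lem:ul},
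\[
  e^{k+1}\,x\,f^{k+1}\;\cong_k\;e^{k+1}\,y\,f^{k+1}\;\cong_k\;(e')^{k+1}\,y\,(f')^{k+1}.
\]
The first word labels a path from $q_1$ to $r_1$, the last labels a path from $q_2$ to $r_2$, and both have alphabet $B$. Hence $q\leadsto_B r$, and so $s\leadsto_B t$.\qed

\end{document}
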